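# INTEGRATION OF EINSTEIN'S FIELD EQUATIONS WITH AN INHERITED CONFORMAL SYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spacetime symmetry can be incorporated in Einstein's equations by taking their Lie derivative along its generator. We carry this procedure to all orders, and solve the resulting system, for a barotropic perfect fluid with a proper conformal Killing vector which preserves the flow lines. Nothing is assumed about isometries, the kinematics of the fluid, or the tilt and causal character of the vector. Locally, on an open dense set, the spacetime is conformally flat, or a warped product with $p=\mu+\text{const}$, or a member of one of three explicit families. This solves the classification problem of Coley and Tupper for barotropic fluids. In particular, for $p=(\gamma-1)\mu$ only the Friedmann models occur.

## 1 Introduction

A symmetry is useful in General Relativity to the extent that its consequences can be extracted from the field equations. Zafiris [1] decomposed the Lie derivative of these equations, for general matter, along a spacelike generator orthogonal to the 4-velocity. Tsamparlis and Paliathanasis [2] treated tilted generators as well, and string fluids were studied in [3].

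The systems obtained in this way are identities until the matter and the symmetry are specified, and they do not by themselves say which solutions exist. The principal application in [1] is a perfect fluid with a conformal Killing vector (CKV), and that paper closes by proposing the study of symmetry inheritance.

A CKV is called inheriting if it maps flow lines to flow lines [4,5]. Coley and Tupper [5] proved that the Friedmann–Lemaître–Robertson–Walker (FLRW) models are the only orthogonal synchronous perfect fluids with a proper inheriting CKV. They asked for all spacetimes with such a vector, and conjectured that a similar non-existence result holds more generally.

Answers have been obtained under spherical symmetry [6], plane symmetry [7] and a diagonal $G_2$ [8]. Coley [9] settled the barotropic case in which the CKV is parallel to the 4-velocity. Related classifications assume two isometries [10,11] or a conformally reducible metric [12]. We know of no classification free of such assumptions.

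In this work we give one for every barotropic perfect fluid. The method has three steps.

The flow of the CKV produces a family of conformally related solutions, and the system of [1] is the first derivative of this family. We show that the equation of state imposes a quartic identity on the whole family. Next we use this identity to prove that the gradient of the conformal factor is orthogonal to the 4-velocity wherever the Weyl tensor is non-zero. Finally we use this gradient, in place of the generator, as the second field of a double congruence [1,13]. In that frame the field equations can be integrated.

Section 2 introduces the conformal family, and section 3 derives its geometrical consequences. Section 4 contains the main result, Theorem 2. Applications are given in section 5 and a discussion in section 6.

Spacetime is smooth and four-dimensional, with metric $g=\langle\, ,\rangle$ of signature $(-,+,+,+)$. We set $8\pi G=c=1$, absorb the cosmological constant in $\mu$ and $p$, and identify vectors with 1-forms. The curvature is
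$$R(V,W,Y,Z)=\langle\nabla_V\nabla_WY-\nabla_W\nabla_VY-\nabla_{[V,W]}Y,\,Z\rangle .$$

All arguments are local. When we distinguish cases, a field is taken to be either nowhere zero or identically zero. Finitely many such distinctions discard only a closed nowhere dense set.

## 2 The conformal family framework

### 2.1 The matter and the symmetry

A barotropic perfect fluid with unit 4-velocity $u$ is defined by
$$\mathrm{Ric}=w\,u\otimes u+\tfrac12(\mu-p)g,\qquad w=\mu+p\neq0,\qquad d\mu\wedge dp=0. \tag{1}$$
Dust and incompressible matter are included.

The expansion, shear, vorticity and acceleration are $\theta,\sigma,\omega,\dot u$. For a function $F$ we put $\dot F=u(F)$ and $DF=dF+\dot Fu$. The conservation laws are
$$\dot\mu=-w\theta,\qquad Dp=-w\dot u. \tag{2}$$

An inheriting CKV satisfies, with $u$ regarded as a 1-form,
$$L_\xi g=2\psi g,\qquad L_\xi u=\psi u. \tag{3}$$
We call it proper on a region where $d\psi\ne0$.

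### 2.2 Incorporation of the symmetry to all orders

The Schouten tensor of (1) is $\mathcal P=\frac12w\,u\otimes u+\frac16\mu g$. That of $\tilde g=\Omega^{-2}g$ is
$$\tilde{\mathcal P}=\mathcal P+\Omega^{-1}\nabla\nabla\Omega-\tfrac12\Omega^{-2}|d\Omega|^2g. \tag{4}$$

On a small connected open set, let $\mathcal V$ be the vector space of functions $\chi$ such that
$$\nabla\nabla\chi=\alpha[\chi]\,u\otimes u+\beta[\chi]\,g \tag{5}$$
for some functions $\alpha[\chi]$ and $\beta[\chi]$. By (4), $\tilde g$ has the perfect fluid form with the same flow lines exactly when $\Omega\in\mathcal V$. In that case
$$\tilde w=w\,\Omega\hat\Omega,\qquad\text{where}\quad \hat\chi=\chi+2\alpha[\chi]/w. \tag{6}$$
The map $\chi\mapsto\hat\chi$ is linear.

Let $\Phi_\tau$ be the local flow of $\xi$, and write $\Phi_\tau^*g=\Omega_\tau^{-2}g$. Each of these metrics is a barotropic perfect fluid with the same flow lines. Hence $\Omega_\tau\in\mathcal V$, and
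$$\partial_\tau\Omega_\tau=\mathcal D\Omega_\tau,\qquad \Omega_0=1,\qquad \mathcal D\chi=\xi\chi-\psi\chi. \tag{7}$$
Differentiating at $\tau=0$, we find that every $\mathcal D^j1$ belongs to $\mathcal V$. In particular this holds for $\psi$ and for $\xi\psi-\psi^2$.

At first order, (4) gives
$$\alpha[\psi]=-\tfrac12(\xi w+2\psi w),\qquad \beta[\psi]=-\tfrac16(\xi\mu+2\psi\mu). \tag{8}$$
These are the symmetry-incorporated equations of [1,2] for our matter and symmetry.

### 2.3 Incorporation of the equation of state

For $\chi\in\mathcal V$ define the 1-form
$$\mathcal Q(\chi)=\chi^2\big(\hat\chi\,L_uD\hat\chi-\dot{\hat\chi}\,D\hat\chi\big)-3\hat\chi^2\big(\chi\,L_uD\chi-\dot\chi\,D\chi\big).$$
At each point $P$ it is a homogeneous quartic polynomial on $\mathcal V$. By (6),
$$\mathcal Q(\chi)=12\,w^{-2}\alpha[\chi]^2\,\dot\chi\,D\chi\quad\text{at }P,\qquad\text{if }\chi(P)=0. \tag{9}$$

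**Lemma 1.** $\mathcal Q(\Omega_\tau)=0$ for all small $\tau$.

**Proof.** By (2),
$$d\mu/w=D\ln|w|+\dot u+\theta u,$$
and by (1) this form is closed. Under $g\to\Omega^{-2}g$ the operator $D$ is unchanged, while
$$\dot u\to\dot u-D\ln\Omega,\qquad \theta u\to\theta u-3D\ln\Omega+3\,d\ln\Omega .$$
Using (6) we obtain
$$d\tilde\mu/\tilde w=d\mu/w+3\,d\ln\Omega+D\ln(\hat\Omega/\Omega^3).$$

For $\Omega=\Omega_\tau$ the last term is therefore closed. It also annihilates $u$, so its Lie derivative along $u$ vanishes. Multiplying that derivative by $\Omega^2\hat\Omega^2$ gives $\mathcal Q(\Omega)$. ∎

## 3 Geometrisation of an inheriting symmetry

### 3.1 Integrability conditions

We express the integrability of (5) through the Weyl tensor, as is usual for conformally Einstein spaces [14,15]. In an orthonormal rest frame we define its electric and magnetic parts $E$ and $H$ by
$$R(e_i,u,u,e_j)=E_{ij}+\tfrac16(\mu+3p)\delta_{ij},\qquad R(e_i,e_j,e_k,u)=\varepsilon_{ijl}H_{lk},$$
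$$R(e_i,e_j,e_k,e_l)=\varepsilon_{ijm}\varepsilon_{kln}\big(E_{mn}-\tfrac13\mu\delta_{mn}\big).$$

For a spatial vector $X$, let $[X]$ be the matrix of $V\mapsto X\times V$. For a symmetric trace-free $T$, put $X\cdot T=\frac12([X]T-T[X])$.

Let $\chi\in\mathcal V$, $X=D\chi$ and $Y=\nabla\chi=X-\dot\chi u$. For spatial $V,W,Z$, the Ricci identity applied to (5) gives
$$R(V,u,Y,Z)=-\alpha\langle\nabla_Vu,Z\rangle-\dot\beta\langle V,Z\rangle,$$
$$R(V,W,Y,Z)=V(\beta)\langle W,Z\rangle-W(\beta)\langle V,Z\rangle,\qquad R(V,W,Y,u)=-\alpha\,du(V,W).$$
We take the symmetric trace-free part of the first equation, the symmetric part of the dual of the second, and the dual of the third. The result is
$$\dot\chi E+X\cdot H=\alpha\sigma,\qquad \dot\chi H=X\cdot E,\qquad HX=-\alpha\,\mathrm{curl}\,u. \tag{10}$$

**Lemma 2.** Suppose that at some point the Weyl tensor is non-zero and two elements of $\mathcal V$ have independent gradients. Then at that point there are a unit spatial vector $\eta$ and a number $a\ne0$ such that:

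- $\sigma$ is non-zero and axisymmetric about $\eta$;
- every $\chi\in\mathcal V$ satisfies $D\chi\parallel\eta$ and $\alpha[\chi]=a\dot\chi$.

**Proof.** Some combination $\chi_0$ of the two elements has $\alpha=0$ and non-zero gradient at the point. By (10), $X_0=D\chi_0\neq0$. Put $\eta=X_0/|X_0|$.

Under rotations about $\eta$, the symmetric trace-free tensors split into parts of spin $j=0,1,2$. On the part of spin $j$ we have $(X_0\cdot)^2=-j^2|X_0|^2/4$. The first two equations of (10) show that both $E$ and $H$ are annihilated by $(X_0\cdot)^2+\dot\chi_0^2$. They therefore have a single spin $j$, with $2|\dot\chi_0|=j|X_0|$. The third equation gives $H\eta=0$.

If $j=1$, then $H\eta=0$ forces $H=0$, and then $E=0$. This is excluded.

If $j=2$, then $H=\pm\eta\cdot E$ with $E\ne0$. For any $\chi\in\mathcal V$, (10) gives $(X\mp\dot\chi\eta)\cdot E=0$. A non-zero tensor of spin 2 has three distinct eigenvalues, so no non-zero infinitesimal rotation fixes it. Thus $X=\pm\dot\chi\eta$ and all gradients are parallel. This is also excluded.

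Hence $j=0$. Then $H=0$, and $E\neq0$ is axisymmetric. For any $\chi\in\mathcal V$, (10) now gives $X\parallel\eta$ and $\dot\chi E=\alpha[\chi]\sigma$. Some $\chi$ has $\dot\chi\neq0$, so $E=a\sigma$ with $a\ne0$. ∎

### 3.2 The conformal factor

**Theorem 1.** Let (1) and (3) hold on a region where neither $d\psi$ nor the Weyl tensor vanishes. Then locally there are constants $r,r_0$ such that
$$\dot\psi=0,\qquad \xi\psi=\psi^2+r\psi+r_0. \tag{11}$$

**Proof.** *Step 1: $\xi\psi$ is a function of $\psi$.*

Suppose that $d\psi\wedge d(\xi\psi)\ne0$ on a connected open set. Lemma 2 applies there, and $\eta$ can be chosen smooth. Write $\chi'=\eta(\chi)$, and let $V$ be a unit vector orthogonal to $u$ and $\eta$. Evaluating (5) on $(V,V)$ and on $(\eta,\eta)$ gives
$$\beta[\chi]=-\dot\chi\langle\nabla_Vu,V\rangle+\chi'\langle\nabla_V\eta,V\rangle=\chi''-\dot\chi\langle\nabla_\eta u,\eta\rangle .$$
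In particular,
$$\chi''=\tfrac32\sigma(\eta,\eta)\,\dot\chi\quad\text{wherever }\chi'=0,\qquad\text{with }\sigma(\eta,\eta)\neq0. \tag{12}$$

Both $\alpha$ and $\beta$ are linear in $\nabla\chi$, so a gradient which vanishes at one point vanishes everywhere. Therefore $1,\mathcal D1,\mathcal D^21$ form a basis of $\mathcal V$. The values $(\chi,\dot\chi,\chi')$ at any point are linear coordinates on $\mathcal V$. Since $\mathcal D^31\in\mathcal V$, the operator $\mathcal D$ preserves $\mathcal V$. Thus $\Omega_\tau=e^{\tau\mathcal D}1$ is an analytic curve contained in no proper subspace.

Let $\mathcal Q_P$ be the $\eta$ component of $\mathcal Q$ at $P$, and let $\ell_P=\{\chi:\chi(P)=0\}$. We regard them as a quartic and a line in the complex projective plane of $\mathcal V$. By (9),
$$\mathcal Q_P\big|_{\ell_P}=12a^2w^{-2}\,\dot\chi^3\chi'. \tag{13}$$

In particular $\mathcal Q_P\neq0$. Fix one point. By Lemma 1 and analyticity, some irreducible factor $\Pi$ of its quartic vanishes on the curve $\Omega_\tau$. The curve lies on no line, so $\deg\Pi\ge2$. It also lies on every $\mathcal Q_P$, so by Bézout's theorem $\Pi$ divides every $\mathcal Q_P$.

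The lines $\ell_P$ have coordinates $[1:-\psi(P):(\psi^2-\xi\psi)(P)]$, and they fill an open subset of the real dual plane. The lines which fail to meet $\Pi=0$ in $\deg\Pi$ distinct points form a proper algebraic subset. Hence $\Pi|_{\ell_P}$ is square-free for $P$ in a non-empty open set. It divides (13) and has degree at least two, so
$$\Pi\big|_{\ell_P}=c_P\,\dot\chi\,\chi',\qquad c_P\ne0. \tag{14}$$

Let $\chi_P\in\mathcal V$ have $(\chi,\dot\chi,\chi')=(0,1,0)$ at $P$. Then $\Pi(\chi_P)=0$ throughout this open set. Let $\Theta\in\mathcal V$ be the derivative of $P\mapsto\chi_P$ along $\eta$, so that $d\Pi_{\chi_P}(\Theta)=0$.

Differentiating $\chi_P(P)=0$ and $\chi_P'(P)=0$, and using (12), we get
$$\Theta(P)=0,\qquad \Theta'(P)=-\tfrac32\sigma(\eta,\eta)\neq0 .$$
Thus $\Theta\in\ell_P$, and (14) gives $d\Pi_{\chi_P}(\Theta)=c_P\Theta'(P)\ne0$. This is a contradiction.

*Step 2: the function is quadratic.*

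Locally $\xi\psi-\psi^2=F(\psi)$. Both $\psi$ and $F(\psi)$ satisfy (5), so $F_{\psi\psi}\,d\psi\otimes d\psi$ is a combination of $u\otimes u$ and $g$. Hence $F_{\psi\psi}=0$ wherever $D\psi\neq0$.

If $D\psi$ vanished on an open set, (5) would give $\sigma=0$ there, and (10) would give $E=H=0$. So $D\psi\ne0$ on a dense set, and $F$ is affine.

*Step 3: $\dot\psi=0$.*

The span of $1$ and $\psi$ is now invariant under $\mathcal D$. By uniqueness for the transport equation (7), it contains $\Omega_\tau=1-\tau\psi+O(\tau^2)$. Lemma 1 and homogeneity show that $\mathcal Q$ vanishes on the whole span.

Take $\chi=\psi-\psi(P)$. Where $\alpha[\psi]\ne0$, equation (9) gives $\dot\psi D\psi=0$.

Where $\alpha[\psi]$ vanishes identically, $\hat\chi=\chi$ on the span, and $\mathcal Q=-2\chi^2(\chi L_uD\chi-\dot\chi D\chi)$. The bracket then vanishes as a polynomial, and the same choice of $\chi$ gives $\dot\psi D\psi=0$.

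By density, $\dot\psi=0$. ∎

## 4 The solution of the symmetry-incorporated Einstein equations

**Theorem 2.** Let a barotropic perfect fluid (1) admit a proper inheriting CKV. Then every point of an open dense set has a neighbourhood of one of the following kinds.

**I.** The metric is conformally flat. It is either FLRW or of constant density.

**II.** The metric and the pressure are
$$g=dx^2+S(x)^2g_3,\qquad p=\mu+6m,$$
$$S''=mS,\qquad S'^2-mS^2=c,\qquad \mathrm{Ric}(g_3)=w_3\,u_3\otimes u_3+2c\,g_3. \tag{15}$$
Here $m\neq0$ and $c$ are constants, and $g_3$ is a Lorentzian 3-metric with unit timelike 1-form $u_3$. The fluid has $u=Su_3$ and $w=w_3/S^2$. The generator is $\xi=S\partial_x$.

**III.** For constants $l\ne r$,
$$g=\Omega(y)^{-2}\big(dy^2+e^{2ry}q-e^{2ly}\nu^2\big),\qquad u\parallel\nu, \tag{16}$$
where $q$ and $\nu$ are given by one of the following rows.

| Family | $q$ | $\nu$ | Conditions |
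|---|---|---|---|
| static | 2-metric of constant curvature $\epsilon$ | $dt$ | $r\epsilon=0$, $s_0=\varpi_0=0$ |
| rotating | $dz_1^2+dz_2^2$ | $dt+\varpi_0(z_1dz_2-z_2dz_1)$ | $l=2r$, $\epsilon=s_0=0$ |
| shearing | $e^{2s_0t}dz_1^2+e^{-2s_0t}dz_2^2$ | $dt$ | $l=0$, $\epsilon=\varpi_0=0$ |

The function $\Omega>0$ solves
$$\Omega_{yy}-r\Omega_y+r_0\Omega=0,\qquad -2r_0=\epsilon+2\varpi_0^2+l(l-r), \tag{17}$$
and $\psi=-\Omega_y/\Omega$ is not constant. The fluid has $\theta=0$ and
$$\begin{aligned}\mu&=\Omega^2\big[2\epsilon+5\varpi_0^2-s_0^2+l(l-r)-3(\psi+r)^2\big],\\ w&=\Omega^2\big[\epsilon+4\varpi_0^2-2s_0^2+(l-r)(l+2r+2\psi)\big].\end{aligned} \tag{18}$$
The generator is $\xi=\partial_y-lt\,\partial_t-r(z_1\partial_{z_1}+z_2\partial_{z_2})$. In the static family with $r\ne0$, the $z_i$ are Cartesian coordinates of $q$.

In II and III the given CKV equals the stated generator up to a constant factor and a Killing vector. Conversely, every metric in II or III is, where $w\neq0$, a barotropic perfect fluid with a proper inheriting CKV.

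The proof occupies the rest of this section.

### 4.1 The conformally flat case

We use two standard facts about perfect fluids with $w\neq0$ [16]. Conformal flatness implies $\sigma=\omega=0$ and $D\mu=0$. The conditions $\sigma=\omega=\dot u=0$ characterise the FLRW models locally.

If $d\mu\ne0$, the equation of state gives $Dp=0$, hence $\dot u=0$ by (2). Otherwise the density is constant, and the metric is a generalised interior Schwarzschild solution [16]. This is class I.

From now on the Weyl tensor is non-zero, so that (11) holds.

### 4.2 The double congruence

Put $S=|\nabla\psi|$ and $\eta=\nabla\psi/S$, and let $\alpha,\beta$ refer to $\psi$. Equations (5) and (11) give $S\,dS=\beta\,d\psi$. Thus $\eta=dx$ for some function $x$, and
$$\psi=\psi(x),\qquad S=\psi',\qquad \beta=\psi''.$$
A prime denotes the derivative along $\eta$.

The screen is the plane orthogonal to $u$ and $\eta$. From now on $V,W,Z$ are screen vectors. Equation (5) becomes
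$$\nabla_\eta\eta=0,\qquad\nabla_V\eta=\rho V,\qquad\nabla_u\eta=\lambda u, \tag{19}$$
where $\rho=S'/S$, $\delta=-\alpha/S$ and $\lambda=\rho+\delta$.

By (11), $f=\xi x=(\psi^2+r\psi+r_0)/S$ is a function of $x$, non-zero on a dense set. The $(\eta,\eta)$ component of (3) and the derivative of $fS$ give
$$f'=\psi,\qquad f\rho=\psi+r. \tag{20}$$

*Suppose that $\delta=0$.* Then (19) gives $g=dx^2+S^2g_3$ with $g_3$ independent of $x$, which is Brinkmann's form [14]. Its Ricci tensor is
$$\mathrm{Ric}=-3(S''/S)\,dx^2+\mathrm{Ric}(g_3)-(SS''+2S'^2)g_3 .$$
The field equations are therefore equivalent to
$$p-\mu=6S''/S,\qquad \mathrm{Ric}(g_3)=w\,u\otimes u+2(S'^2-SS'')g_3 .$$

The double eigenvalue of $\mathrm{Ric}(g_3)$ cannot depend on $x$, so $S'^2-SS''$ is a constant $c$. Differentiating shows that $S''/S$ is a constant $m$. The tensor $w\,u\otimes u$ is then also independent of $x$.

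Differentiating $fS'=(\psi+r)S$ gives $mfS=S^2+rS'$. If $m=0$, then $S'$ is constant and $S^2=-rS'$, which forces $S'=0$ and $S=0$. Hence $m\ne0$, and we have (15).

Conversely, (15) solves the field equations, and $S\partial_x$ satisfies (3) with the non-constant factor $S'$. The difference $\xi-S\partial_x/m$ has a constant conformal factor. A homothety rescales $p-\mu$, which is a non-zero constant, so this difference is a Killing vector. This is class II.

In what follows $\delta\ne0$.

### 4.3 [1+1+2] decomposition of the curvature

Define screen vectors $A,\zeta$ and a screen endomorphism $B$ by
$$\nabla_uu=\lambda\eta+A,\qquad\nabla_\eta u=\zeta,\qquad\nabla_Vu=BV .$$
On screen fields, the dot, the prime and $\bar\nabla$ denote projected covariant derivatives. Thus
$$\nabla_uW=\dot W+\langle A,W\rangle u,\qquad \nabla_\eta W=W'+\langle\zeta,W\rangle u,$$
$$\nabla_VW=\bar\nabla_VW+\langle BV,W\rangle u-\rho\langle V,W\rangle\eta .$$

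With $\kappa=-S''/S$, the Ricci identity for (19) gives
$$\begin{aligned}
R(V,\eta)\eta&=\kappa V+\delta\langle\zeta,V\rangle u,\\
R(V,u)\eta&=\delta BV+\big(V(\delta)+\delta\langle A,V\rangle\big)u,\\
R(V,W)\eta&=-\delta\big(\langle BV,W\rangle-\langle BW,V\rangle\big)u .
\end{aligned} \tag{21}$$

The equations $\mathrm{Ric}(u,\eta)=0$ and $\mathrm{Ric}(V,\eta)=0$ read
$$\theta=\mathrm{tr}B=0,\qquad\bar\nabla\lambda=\bar\nabla\delta=-\delta A. \tag{22}$$

Let $K$ be the sectional curvature of the screen. The $(V,u)$, $(V,W)$ and $(u,u)$ field equations give
$$\begin{gathered}R(V,W,u,Z)=\delta\big(\langle\zeta,W\rangle\langle V,Z\rangle-\langle\zeta,V\rangle\langle W,Z\rangle\big),\\ R(V,u,u,W)=(\tfrac12w-\kappa)\langle V,W\rangle,\qquad K=\mu-2\kappa .\end{gathered} \tag{23}$$

Take an orthonormal screen frame $e_2,e_3$. Put $B_{ij}=\langle Be_i,e_j\rangle$ and $2\varpi=B_{23}-B_{32}$, and let $\pm s$ be the eigenvalues of the symmetric part of $B$. Then $B^2=(s^2-\varpi^2)I$.

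We need two components of the Bianchi identity. From (21)–(23),
$$\begin{aligned}
(\nabla_\eta R)(e_2,e_3,e_3,e_2)&=K'-2\delta|\zeta|^2,\\
(\nabla_{e_2}R)(e_3,\eta,e_3,e_2)&=\rho(K-\kappa)+\delta(B_{22}B_{33}-B_{23}^2-2\varpi B_{23}),\\
(\nabla_{e_3}R)(\eta,e_2,e_3,e_2)&=\rho(K-\kappa)+\delta(B_{22}B_{33}-B_{32}^2+2\varpi B_{32}).
\end{aligned}$$
Their sum vanishes, so
$$K'+2\rho(K-\kappa)=2\delta\big(|\zeta|^2+s^2+3\varpi^2\big). \tag{24}$$

Next put $n=e_2+ie_3$ and extend the metric bilinearly, so that $\langle n,n\rangle=0$. Then
$$\begin{aligned}
(\nabla_uR)(\eta,n,u,n)&=-\langle(\dot\delta B+\delta\dot B)n,n\rangle,\\
(\nabla_\eta R)(n,u,u,n)&=2\delta\langle\zeta,n\rangle^2,\\
(\nabla_nR)(u,\eta,u,n)&=-2\delta\langle Bn,Bn\rangle .
\end{aligned} \tag{25}$$
These three terms also sum to zero.

### 4.4 The propagation equations

Suppose that $\mu$ is constant. Then (8) gives $\psi''=-\mu\psi/3$, so $\kappa=K=\mu/3$. Equation (24) forces $\zeta=0$ and $B=0$. Now (21) and (23) give $E=H=0$, which is excluded.

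We may therefore take $d\mu\ne0$ and $p=p(\mu)$. Define $\phi$ by $d\phi=dp/w$. By (2) and (22), $\dot\phi=0$ and $\lambda\eta+A=-d\phi$.

The transformation law of $\dot u$ in Lemma 1 gives $L_\xi\dot u=D\psi=d\psi$. Hence there is a constant $l$ such that
$$\xi\phi=-(\psi+l). \tag{26}$$
In particular we may take $d\phi\neq0$ and regard $\mu$ and $p$ as functions of $\phi$. Then (8) and (26) yield
$$\dot\delta=\dot\lambda=0,\qquad 6\beta=(\psi+l)\mu_\phi-2\psi\mu . \tag{27}$$
The sum of (25) becomes
$$\langle\dot Bn,n\rangle=2\langle\zeta,n\rangle^2-2\langle Bn,Bn\rangle . \tag{28}$$

The $(u,\eta)$, $(u,V)$, $(\eta,V)$ and $(V,W)$ components of $d(\lambda\eta+A)=0$ are
$$\langle\zeta,A\rangle=0,\qquad\dot A=-B^TA,\qquad A'=-\lambda A,\qquad\bar\nabla A\text{ symmetric}. \tag{29}$$

Finally we compute the screen parts of $R(\eta,u)u$, $R(V,u)u$ and $R(\eta,V)u$ from the connection, and compare them with (21)–(23). With $\kappa_1=\frac12w-\kappa-\lambda\rho$, we obtain in turn
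$$\dot\zeta=-B\zeta, \tag{30}$$
$$\bar\nabla_VA+\langle A,V\rangle A=\dot BV+(s^2-\varpi^2+\kappa_1)V, \tag{31}$$
$$\bar\nabla_V\zeta+\langle\zeta,V\rangle A=(B'+\rho B+\delta B^T)V. \tag{32}$$
We have $\dot\kappa_1=0$, and the skew part of (31) gives $\dot\varpi=0$.

### 4.5 Elimination of the screen vectors

**Lemma 3.** $\zeta=0$.

**Proof.** Suppose that $\zeta\ne0$. We first show that $B\zeta=b\zeta$ for some function $b$.

If $A=0$, the trace-free part of (31) gives $\dot B=0$. Choose $n$ with $\dot n=0$. Then (28) shows that $\langle\zeta,n\rangle^2$ is constant along $u$. So $\dot\zeta=0$, and (30) gives the claim with $b=0$.

If $A\neq0$, differentiating $\langle\zeta,A\rangle=0$ along $u$ gives $\langle B\zeta,A\rangle=0$. The claim follows because the screen is two-dimensional.

Take $e_2=\zeta/|\zeta|$. By (30), $\dot e_2=0$ and $u(|\zeta|)=-b|\zeta|$. Moreover $Be_3=-2\varpi e_2-be_3$. The real and imaginary parts of (28) are
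$$\dot b=|\zeta|^2+4\varpi^2,\qquad b\varpi=0 .$$
The first equation shows that $b$ cannot vanish identically. Hence $A\ne0$, $\varpi=0$ and $\dot b=|\zeta|^2$.

Take $e_3=A/|A|$. By (29), $e_3'=0$, so $B'$ is diagonal. The $e_3$ component of (32) for $V=e_2$ gives $\langle\bar\nabla_{e_2}e_3,e_2\rangle=|A|$. The $e_2$ component of (31) for $V=e_2$ then reads
$$|A|^2=|\zeta|^2+b^2+\kappa_1 .$$
The right side is constant along $u$. By (29), the left side has derivative $2b|A|^2\ne0$. This is a contradiction. ∎

Equation (32) now gives
$$s'=-\lambda s,\qquad\varpi'=(\lambda-2\rho)\varpi . \tag{33}$$

Let $\nu=e^\phi u$, and let $S^2q$ be the screen metric. By (19) and Lemma 3, $L_\eta\nu=0$ and $L_\eta q=0$. Therefore
$$g=dx^2+S^2q-e^{-2\phi}\nu^2, \tag{34}$$
with $q$ and $\nu$ independent of $x$. The form $d\nu$ annihilates $u$ and $\eta$, and its screen part is proportional to $\varpi$.

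If $\varpi=0$, we can write $\nu=-dt$ and use comoving coordinates $z_1,z_2$. Then $B=e^\phi k$, where $k=\frac12q^{-1}\partial_tq$ is independent of $x$. The Ricci identity and (23) give $(\bar\nabla_VB)W=(\bar\nabla_WB)V$. Its trace, written with the connection of $q$ at fixed $t$, is
$$\bar\nabla_ik^i{}_j+k^i{}_j\,\partial_i\phi=0. \tag{35}$$

**Lemma 4.** $A=0$.

**Proof.** Otherwise $\phi$ and $\psi$ are independent functions, and the second equation of (27) is an identity in both. Since $d\beta/d\psi=-\kappa$, its derivative with respect to $\psi$ is
$$-6\kappa=\mu_\phi-2\mu .$$
The left side depends only on $\psi$ and the right side only on $\phi$, so $\kappa$ is constant. It follows that
$$\mu_\phi=2(K-\kappa),\qquad K'=-\lambda\mu_\phi,\qquad(\mu_\phi)'=-2\lambda\mu_\phi .$$

Equation (24) becomes $\mu_\phi=-2(s^2+3\varpi^2)$. Differentiating along $\eta$ and using (33) gives $\delta\varpi^2=0$. So $\varpi=0$. Since $\mu_\phi\neq0$, we also have $s\ne0$, and $k$ is invertible.

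The $x$ derivative of (35) is $k^i{}_j\partial_i\lambda=0$. By (22) this gives $A=0$, a contradiction. ∎

### 4.6 The line element

We now have $\phi=\phi(x)$, and (26) reads $f\lambda=\psi+l$. Comparison with (20) gives $l-r=f\delta\ne0$.

Put $dy=dx/f$ and $\Omega=1/|f|$. Then $\xi y=1$ and $\psi=-\Omega_y/\Omega$. Moreover $S\propto e^{ry}/\Omega$ and $e^{-\phi}\propto e^{ly}/\Omega$. After constant rescalings of $q$ and $\nu$, (34) becomes (16). Equations (3) and (20) give $L_\xi q=-2rq$.

Equation (31) gives $\dot B=0$ and $s^2-\varpi^2=-\kappa_1(x)$. In a frame diagonalising the symmetric part of $B$ we have $\langle Bn,Bn\rangle=-4is\varpi$, so (28) gives $s\varpi=0$. Thus $s$ and $\varpi$ depend only on $x$.

The shear and vorticity scalars of $\Omega_\tau^{-2}g$ are $\Omega_\tau$ times those of $g$. Hence $fs'=-\psi s$ and $f\varpi'=-\psi\varpi$. Comparison with (33) gives
$$ls=0,\qquad(l-2r)\varpi=0 .$$

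*Suppose that $s=0$.* Then $L_uq=0$, so $q$ is a metric on the two-dimensional space of surfaces spanned by $u$ and $\eta$. If $\epsilon$ is its curvature, the Gauss and O'Neill formulae give $K=\epsilon/S^2+3\varpi^2-\rho^2$. Hence $\epsilon$ depends only on $x$, and is therefore constant. The relation $L_\xi q=-2rq$ then forces $r\epsilon=0$.

If $\varpi=0$ we obtain the static family. If $\varpi\neq0$, then $l=2r\ne r$, so $r\neq0$ and $q$ is flat. The form $d\nu$ is a constant multiple of the area form of $q$, and we obtain the rotating family.

*Suppose that $s\neq0$.* Then $\varpi=l=0$. The tensor $k$ has constant eigenvalues $\pm s_0$, and by (35) it is divergence-free. In an orthonormal eigenframe of $k$, this says that the connection form of $q$ vanishes. So at $t=0$ there are Cartesian coordinates in which $k=\mathrm{diag}(s_0,-s_0)$. Since $\dot B=0$ gives $\partial_tk=0$, we obtain the shearing family.

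### 4.7 The converse for class III

Let $\bar g=\Omega^2g$, and use frames orthonormal for $\bar g$. The slices $y=\text{const}$ have constant principal curvatures $l,r,r$. Within each slice $u$ is geodesic and expansion-free. The Ricci tensor of a slice is diagonal, with components $2\varpi_0^2-2s_0^2$ along $u$ and $\epsilon+2\varpi_0^2$ on the screen.

By the Gauss–Codazzi equations the Ricci tensor of $\bar g$ is diagonal, with
$$\bar R_{yy}=-l^2-2r^2,\qquad\bar R_{VV}=\epsilon+2\varpi_0^2-r(l+2r),\qquad\bar R_{uu}=2\varpi_0^2-2s_0^2+l(l+2r).$$

The Ricci tensor of $g$ is obtained by adding $2\Omega^{-1}\mathrm{Hess}_{\bar g}\Omega$ and a multiple of $\bar g$. Equality of the pressures is then exactly (17), and the sum of the $uu$ and $VV$ components gives $w$ in (18).

The density follows from $\mu=K+2\kappa$, where
$$K=\Omega^2\big[\epsilon+3\varpi_0^2-s_0^2-(\psi+r)^2\big],\qquad\kappa=-\Omega^2\big[r_0+(\psi+r)^2\big].$$
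Both $\mu$ and $p$ depend only on $y$, so the fluid is barotropic.

The stated generator is a Killing vector of $\bar g$ which preserves the flow lines. It is therefore an inheriting CKV of $g$ with factor $-\Omega_y/\Omega$. Two CKVs with the same factor differ by a Killing vector. This completes the proof of Theorem 2. ∎

## 5 Applications

### 5.1 Expanding fluids and linear equations of state

*Proposition 1.* An expanding perfect fluid with $w\neq0$, $p=p(\mu)$ and $dp/d\mu\ne1$ which admits a proper inheriting CKV is locally FLRW.

*Proof.* Class II has $dp/d\mu=1$. Class III and the constant density solutions have $\theta=0$. So $\sigma=\omega=\dot u=0$ on a dense set, and by continuity everywhere. ∎

The condition on $dp/d\mu$ is needed. An expanding member of class II is
$$dx^2+e^{2x}\big(-dt^2+t\,dz_1^2+t\,dz_2^2\big).$$

*Proposition 2.* Let a perfect fluid with $w\ne0$ and $p=(\gamma-1)\mu+p_0$, where $\gamma$ and $p_0$ are constants, admit a proper inheriting CKV. Then it is locally FLRW, unless $\gamma=2$ and $p_0\neq0$.

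*Proof.* In class I, constant density implies constant pressure, hence $\dot u=0$, and the model is FLRW. Class II requires $\gamma=2$ and $p_0=6m\ne0$.

In class III, put $c_1=2\epsilon+5\varpi_0^2-s_0^2+l(l-r)$. Equations (11), (18) and (26) give
$$\mu_y=-\Omega^2\big[2c_1\psi+6r_0(\psi+r)\big],\qquad p_y=-w(\psi+l). \tag{36}$$
Thus $\mu_y/\Omega^2$ has degree at most one in $\psi$. Since $l\ne r$, the polynomial $p_y/\Omega^2$ has degree exactly two. As $\psi$ is not constant, $p_y=(\gamma-1)\mu_y$ is impossible. ∎

The non-existence conjectured in [5] therefore holds for every $\gamma$-law fluid. For $\gamma\neq2$, which includes dust and radiation, it holds with any cosmological constant.

### 5.2 A conformal Killing vector orthogonal to the 4-velocity

This is the setting of [1]. Such a vector is inheriting exactly when $\omega_{ab}\xi^b=0$ [1,4], and so always in an irrotational fluid.

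McIntosh [17] showed that a proper homothety orthogonal to $u$ forces $p=\mu$, a result recovered in [1]. It extends to non-constant conformal factors as follows.

*Proposition 3.* Let a connected perfect fluid spacetime have $w>0$, $p=p(\mu)$ and $dp/d\mu\ge0$. Suppose that it admits a CKV with $\langle\xi,u\rangle=0$, $\omega_{ab}\xi^b=0$ and $\psi$ nowhere zero. Then $p-\mu$ is constant.

*Proof.* Equation (3) gives $\langle\dot u,\xi\rangle=\psi$, so $\xi p=-w\psi\ne0$.

Where $\psi$ is locally constant, (8) gives $\xi p=-2\psi p$, hence $p=\mu$.

Where $d\psi\ne0$ we apply Theorem 2. Class I is excluded, because $\dot u\ne0$ and $d\mu\neq0$. In class III, (26) gives $l=0$, so that $\epsilon=\varpi_0=r_0=0$. Then (36) yields
$$d\mu/dp=-2s_0^2\Omega^2/w\le0,$$
contrary to the hypothesis. Only class II remains.

Thus $d(p-\mu)=0$ on a dense set, and hence everywhere. ∎

The sign condition on $dp/d\mu$ cannot be dropped. The shearing family with $r=1$, $s_0\neq0$ and $\Omega=e^y-1$ is irrotational and has $\xi$ orthogonal to $u$. It has $w=2\Omega(1-s_0^2\Omega)>0$ for small $y>0$, while $p-\mu$ is not constant.

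## 6 Summary and Discussion

We have solved the symmetry-incorporated Einstein equations for a barotropic perfect fluid with a proper inheriting CKV. The main ingredient beyond [1,2] is the quartic identity of Lemma 1, which uses the equation of state on the whole orbit of the symmetry.

Several of the metrics in Theorem 2 are known. Class I is classical [16]. Solutions with a CKV and $p=\mu+\text{const}$ have been found under spherical and stationary axial symmetry [6,11,18], and static spheres with a CKV are treated in [6,18,19]. Members of the rotating and shearing families may also occur in the literature on those symmetry classes. The new result is that the list is complete when no isometry is assumed. In class III the isometries are consequences of the single CKV.

The classification is local and holds on an open dense set. It does not cover non-inheriting CKVs, fluids without a barotropic equation of state, or the other collineations considered in [1]. Section 2.2 and Lemma 2 make no use of the equation of state, so they remain available for non-barotropic fluids.
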